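\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\aut}{\mathfrak{aut}_Q}
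\newcommand{\Ocl}{\Omega^2_{cl}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\bd}{\mathbf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\GL}{GL}

\title[The Kuranishi space of a string algebroid]{The Kuranishi space of a holomorphic string algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kuranishi's theorem for triples formed by a compact complex manifold, a holomorphic principal bundle and a string algebroid. All three are allowed to vary, and both the structure group and the base spaces are arbitrary. Over the Kuranishi space of the manifold and the bundle, that of the triple is cut out by affine-linear equations. These are absent if the Fr\"olicher spectral sequence degenerates at the first page. In general they produce every singularity defined over $\QQ$, even when the manifold and the bundle are jointly unobstructed.
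\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex Lie group with a non-degenerate invariant symmetric form $c$ on its Lie algebra $\fg$, and let $P$ be a holomorphic principal $G$-bundle on a compact complex manifold $X$. By work of Bressler \cite{Br}, a Pontryagin class of $P$ decides whether the Atiyah algebroid $A_P$ has an extension
$$
0\longrightarrow \Omega^1_X\longrightarrow Q\overset{\rho}{\longrightarrow} A_P\longrightarrow 0
$$
with $Q$ a Courant algebroid. This class lies in $H^2(X,\Ocl)$, where $\Ocl$ is the sheaf of closed holomorphic two-forms. Garcia-Fernandez, Rubio and Tipler \cite{GRT} call $(Q,P,\rho)$ a \emph{string algebroid}. Such objects are the holomorphic data behind solutions of the Hull--Strominger system \cite{GRST,GRT2}.

The deformation theorem \cite[Thm.~4.17]{GRT} keeps $X$ fixed. It gives a finite-dimensional family meeting every nearby gauge orbit, and this family is stated to induce all analytic deformations when the obstruction map vanishes. Moreover, deformations of $P$ lift to $Q$ if $G$ is reductive and $X$ satisfies the $\partial\dbar$-Lemma \cite[Prop.~4.2]{GRT}.

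Here we let $X$ vary as well, and make no assumption on obstructions. Theorem~\ref{th:main} provides a semiuniversal deformation of $(X,P,Q)$, which is versal at all nearby points and with respect to all complex spaces, reduced or not. It also describes the base. Let $K$ be the Kuranishi space of the pair $(X,P)$, and put
\begin{equation}\label{eq:N}
N=\Ker\big(H^2(X,\Ocl)\to H^4(X,\CC)\big).
\end{equation}
Then the Kuranishi space of the triple is
\begin{equation}\label{eq:M}
\cM=\{(t,v)\in K\times\cH \mid D(t)v=p(t)\},
\end{equation}
where $\cH$ is an explicit subspace of $H^1(X,\Ocl)$, and $p\colon K\to N$ and $D\colon K\to\Hom(\cH,N)$ are holomorphic. The same holds with $X$ fixed. As a consequence, string algebroids on compact complex manifolds form an analytic Artin stack.

If $N=0$, then $\cM=K\times\cH$ and every deformation of $(X,P)$ lifts. This covers all groups $G$ and all manifolds whose Fr\"olicher spectral sequence degenerates at $E_1$. Lifting can fail already when $\dim N=1$, and in general the equations obey Murphy's law in the sense of Vakil \cite{Va}. Namely, Theorem~\ref{th:murphy} shows that, for each non-trivial connected reductive $G$, every singularity defined over $\QQ$ occurs as $\cM$, up to smooth factors, with $K$ smooth. With $X$ fixed, every algebraic singularity over $\CC$ occurs. These examples have large dimension, and we do not determine which singularities occur on threefolds.

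Variations of the manifold have been studied for Bott--Chern algebroids in \cite[Sec.~5]{GRST} and, for related moduli problems, at the infinitesimal or formal level in \cite{AGS,AOMSS,KSSV}. Kuranishi families for bundles and for pairs appear in \cite{Don,ST,GT,CS}, and recent results on obstructions for pairs are in \cite{Zh}. We know of no earlier Kuranishi theorem for triples. Instead of the differential graded Lie algebra of \cite{GRT}, we use the \v Cech description of Courant extensions from \cite{Br,GRT}, together with Grauert's base change theorem.

The paper is organized in three further sections and an appendix. Section~\ref{sec:families} classifies string algebroids in families. Section~\ref{sec:def} constructs the Kuranishi space, and Section~\ref{sec:sing} studies its singularities. Appendix~\ref{sec:pairs} derives the Kuranishi theorem for pairs, in the generality we need, from classical results.

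\section{Families of string algebroids}\label{sec:families}

This section carries the local theory of \cite{Br,CSX,GRT} over to an arbitrary base. Complex spaces are Hausdorff and may be non-reduced. A \emph{family of manifolds} is a proper smooth morphism $f\colon\cX\to S$. Unless otherwise stated, the tangent sheaf $\Theta$, the forms $\Omega^k$, the differential $d$, connections and Atiyah algebroids are holomorphic and relative to $S$. By the relative Poincar\'e lemma \cite[I.2.23]{De}, $\Omega^\bullet$ resolves $f^{-1}\cO_S$, and $\Omega^2\to\Omega^3\to\cdots$ resolves $\Ocl$.

\subsection{Definition and local form}

\begin{definition}
Let $\cP$ be a principal $G$-bundle on $\cX$. A \emph{Courant extension} of $\cP$ is an exact sequence of vector bundles
$$
0\longrightarrow\Omega^1\longrightarrow\cQ\overset{\rho}{\longrightarrow}A_\cP\longrightarrow0,
$$
with a non-degenerate symmetric pairing on $\cQ$ and an $f^{-1}\cO_S$-bilinear bracket preserved by $\rho$. Writing $\pi\colon\cQ\to\Theta$ for the induced anchor, we require $\la\xi,u\ra=\frac12\xi(\pi u)$ for $\xi\in\Omega^1$, $\la u,v\ra=c(\rho u,\rho v)$ on $\Ker\pi$, and
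\begin{align*}
[u,[v,w]]&=[[u,v],w]+[v,[u,w]], & [u,\phi v]&=\pi(u)(\phi)v+\phi[u,v],\\
\pi(u)\la v,w\ra&=\la[u,v],w\ra+\la v,[u,w]\ra, & [u,u]&=d\la u,u\ra .
\end{align*}
We call $(\cX,\cP,\cQ)$ a \emph{family of string algebroids}.
\end{definition}

Over a point these are the string algebroids of \cite[Def.~2.2]{GRT}. Isomorphisms of Courant extensions induce the identity on $\Omega^1$ and $A_\cP$. An isomorphism of families consists of compatible isomorphisms of $\cX$, $\cP$ and $\cQ$ over $S$. The bracket is a relative bidifferential operator, so families can be pulled back. By deformations \emph{with $X$ fixed} we mean that $\cX=X\times S$ and that isomorphisms cover the identity of $\cX$.

Let $\theta$ be a flat connection on $\cP$ over an open set $U$, and let $H\in\Omega^3(U)$. We write $Q(H,\theta)$ for $\Theta\oplus\ad\cP\oplus\Omega^1$, mapped to $A_\cP$ by means of $\theta$, with quadratic form $\xi(V)+c(r,r)$ and bracket
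\begin{align*}
[V+r+\xi,W+s+\eta]={}&[V,W]+d^\theta_Vs-d^\theta_Wr-[r,s]\\
&+L_V\eta-i_Wd\xi+i_Vi_WH+2c(d^\theta r,s).
\end{align*}
For $a\in\Omega^1(\ad\cP)$ and $B\in\Omega^2$, put $\tau(a)=\frac16c(a\wedge[a\wedge a])$ and
$$
\Phi_{B,a}(V+r+\xi)=V+(r+i_Va)+\big(\xi+i_VB-c(i_Va,a)-2c(r,a)\big).
$$
Substitution gives
\begin{equation}\label{eq:comp}
\Phi_{B',a'}\circ\Phi_{B,a}=\Phi_{B+B'-c(a\wedge a'),\,a+a'}.
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item $Q(H,\theta)$ is a Courant extension if and only if $dH=0$. If $U$ is Stein, every Courant extension over $U$ is isomorphic to one of these.
\item If $\theta'=\theta+a$ is also flat, the isomorphisms $Q(H,\theta)\to Q(H',\theta')$ are the maps $\Phi_{B,a}$ with $H'=H+\tau(a)+dB$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is the usual computation in Cartan calculus \cite[Sec.~2]{CSX}, in which functions on $S$ behave as constants. Let $\cQ$ be given on a Stein set. By Cartan's Theorem B, the horizontal lift $\Theta\to A_\cP$ lifts to $\cQ$, and we make this lift isotropic by adding a map $\Theta\to\Omega^1$. This identifies $\cQ$ with $Q(0,\theta)$ as an orthogonal extension. The difference $\Delta$ of the two brackets takes values in $\Omega^1$. By the last three axioms, $\la\Delta(u,v),w\ra$ is $\cO_\cX$-linear and totally skew. It vanishes for $w\in\Ker\pi$, so $\Delta$ is given by a three-form $H$.

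For (2), the orthogonal isomorphisms of extensions are exactly the maps $\Phi=\Phi_{B,a}$. By the previous argument, $\Phi$ preserves brackets as soon as it preserves $\la[V,W],Z\ra$ for coordinate vector fields $V,W,Z$. In the domain, $2\la[V,W],Z\ra=-H(V,W,Z)$. In the target, the equation $d^\theta a+\frac12[a\wedge a]=0$ gives
\[
2\la[\Phi V,\Phi W],\Phi Z\ra=(\tau(a)+dB-H')(V,W,Z).\qedhere
\]
\end{proof}

\subsection{Classification}

After shrinking $S$, choose a finite Stein cover $\{U_i\}$ of $\cX$ with trivializations of $\cP$. Let $\theta_i$ be the corresponding flat connections, and set $a_{ij}=\theta_j-\theta_i$. Consider the total \v Cech complex
$$
C^k=\bigoplus_{l+m=k,\ m\geq0}\check C^l(\Omega^{m+2}),\qquad \bd=\delta+(-1)^ld,
$$
and the element
\begin{equation}\label{eq:gamma}
\gamma=\big(0,\ \tau(a_{ij}),\ c(a_{ij}\wedge a_{jk})\big)\in C^2 .
\end{equation}
It is a cocycle, because $\delta a=0$ and flatness gives $d\tau(a_{ij})=0$ and
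$$
\tau(a_{ik})-\tau(a_{ij})-\tau(a_{jk})=dc(a_{ij}\wedge a_{jk}).
$$
Over a point, $[\gamma]\in H^2(X,\Ocl)$ is the Pontryagin class, up to sign. For a germ $T$ mapping to any point of $S$, let $C^\bullet(T)$ be the complex of the pulled-back cover, in the limit over Stein representatives of $T$.

For any complex $(C^\bullet,\bd)$ in non-negative degrees and any $2$-cocycle $\gamma$, let $\Sol(C^\bullet,\gamma)$ be the following groupoid. Its objects are the $\beta\in C^1$ with $\bd\beta=\gamma$, and each $b\in C^0$ gives an arrow $\beta\to\beta+\bd b$.

\begin{proposition}\label{prop:class}
Gluing defines an equivalence between $\Sol(C^\bullet(T),\gamma)$ and the groupoid of Courant extensions of $\cP_T$, compatible with pull-back.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} and \eqref{eq:comp}, Courant extensions are obtained by gluing the $Q(H_i,\theta_i)$ along maps $\Phi_{B_{ij},a_{ij}}$, subject to
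$$
dH_i=0,\qquad H_j-H_i-dB_{ij}=\tau(a_{ij}),\qquad (\delta B)_{ijk}=c(a_{ij}\wedge a_{jk}).
$$
These equations say that $\beta=(H_i,B_{ij})$ satisfies $\bd\beta=\gamma$. An isomorphism from the extension given by $\beta$ to the one given by $\beta'$ is a collection $\Phi_{b_i,0}$ with $H_i'=H_i+db_i$ and $B'_{ij}=B_{ij}+b_j-b_i$, that is, $\beta'=\beta+\bd b$.
\end{proof}

\subsection{Infinitesimal automorphisms}

Let $\aut$ be the sheaf of infinitesimal automorphisms of a triple $(X,P,Q)$. A local section $u$ of $Q$ defines one, namely $[u,\cdot\,]$ together with the invariant vector field $\rho(u)$ on $P$. With Lemma~\ref{lem:local}(2), this gives an exact sequence
$$
0\longrightarrow\Ocl\longrightarrow\aut\longrightarrow A_P\longrightarrow0 .
$$
We denote its connecting map by
\begin{equation}\label{eq:sigma}
\sigma\colon H^0(X,A_P)\to H^1(X,\Ocl).
\end{equation}
The map $Q\to\aut$ restricts to $-d$ on $\Omega^1$. Hence $\sigma$ factors through $d\colon H^1(X,\Omega^1)\to H^1(X,\Ocl)$, and $\im\sigma$ maps to zero in $H^3(X,\CC)$.

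First-order deformations of the triple are locally trivial, by Lemma~\ref{lem:local} and the Poincar\'e lemma, so they are classified by $H^1(X,\aut)$. A deformation over $(S,0)$ thus has a linear Kodaira--Spencer map $T_0S\to H^1(X,\aut)$. For the pair $(X,P)$ the target is $H^1(X,A_P)$. With $X$ fixed, we replace $A_P$ by $\ad P$ and $\aut$ by the preimage of $\ad P$ throughout.

\section{Deformation theory}\label{sec:def}

We now reduce the equation $\bd\beta=\gamma$ to finite dimensions and deduce the main theorem.

\subsection{Versal families}

The following notions apply to manifolds, pairs and triples, with $X$ fixed or not.

\begin{definition}
A family $x$ over $Z$ is \emph{versal} at $z\in Z$ if it has the following property. Let $T'\subset T$ be a closed embedding of germs, $y$ a family over $T$, $h'\colon T'\to(Z,z)$ a morphism and $\varphi'\colon h'^*x\to y|_{T'}$ an isomorphism. Then $(h',\varphi')$ extends to $T$. If the Kodaira--Spencer map at $z$ is also bijective, $x$ is \emph{semiuniversal}. In that case the germ $(Z,z)$ is unique up to isomorphism and is called the \emph{Kuranishi space}.
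\end{definition}

Taking $T'$ to be a point, we see that a versal family induces every deformation. We also need a relative notion. Fix a family over $S$, and suppose that its pull-back to a space $Z\to S$ carries an extra structure, such as a Courant extension. We call $Z$ \emph{relatively versal} if the property above holds at each of its points, for germs $T$ over $S$, morphisms over $S$, and extra structures on the pulled-back family. If $Z$ is relatively versal and the family over $S$ is versal at $s$, then the family over $Z$ is versal at all points above $s$. Indeed, one first extends the map to $S$ and the isomorphism of underlying families, and then applies relative versality.

The passage from versal to semiuniversal families is known in great generality (cf.~\cite{Fl}). We include a proof of the form we use.

\begin{lemma}\label{lem:slice}
Let $x$ be versal at $0\in Z$, and let $I\subset T_0Z$ be the kernel of its Kodaira--Spencer map. Let $\phi\colon(Z,0)\to(I,0)$ satisfy $d\phi|_I=\mathrm{id}$, and put $Z'=\phi^{-1}(0)$. Then there is an isomorphism of germs $Z\cong Z'\times I$ under which $x$ is the pull-back of $x|_{Z'}$. In particular, $x|_{Z'}$ is semiuniversal, and it is versal near $0$ if $x$ is.
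\end{lemma}

\begin{proof}
Let $I_1$ be the first infinitesimal neighbourhood of $0$ in $I$. It embeds in $Z$, and $x|_{I_1}$ is trivial. Put
$$
T=Z'\times I,\qquad T'=(Z'\times0)\cup(0\times I_1),
$$
and let $y$ be the pull-back of $x|_{Z'}$ to $T$. Since $\cO_{T'}=\cO_{Z'}\times_\CC\cO_{I_1}$, the two inclusions into $Z$ define $h'\colon T'\to Z$. By flatness, the identity over $Z'$ and the trivialization over $I_1$ glue to $h'^*x\cong y|_{T'}$. Versality gives an extension $h\colon T\to Z$ with $h^*x\cong y$. It is bijective on tangent spaces, so $h^*\colon\cO_{Z,0}\to\cO_{T,0}$ is onto.

Filter $\cO_{Z,0}/\mathfrak m^k$ by the powers of the ideal of $Z'$. The $j$-th graded piece is a quotient of $\Sym^jI^*\otimes\cO_{Z',0}/\mathfrak m^{k-j}$. Summing over $j<k$ gives
$$
\dim\cO_{Z,0}/\mathfrak m^k\leq\dim\cO_{T,0}/\mathfrak m^k .
$$
Thus $h^*$ is bijective modulo every power of the maximal ideals, and $h$ is an isomorphism. Versality passes to $Z'$ by composing with the projection $Z'\times I\to Z'$.
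\end{proof}

\subsection{A finite-dimensional model}

Let $f\colon\cX\to S$ be a family of manifolds, with fibre $X$ over $0$ and a finite Stein cover. Let $\cF^\bullet$ be either the complex $\Omega^2\to\Omega^3\to\cdots$ or a single vector bundle, starting in degree zero. The second case is needed in the appendix. Let $C^\bullet$ be its total \v Cech complex, and put $L^k=\mathbb H^k(X,\cF^\bullet|_X)$.

\begin{lemma}\label{lem:model}
Let $\gamma\in C^2$ be a cocycle, and let $\beta^0$ solve $\bd\beta=\gamma$ over the point $0$. After shrinking $S$, there are a differential $D^\bullet$ on $L^\bullet\otimes\cO_S$ and a cocycle $p\in L^2\otimes\cO_S$, both vanishing at $0$, with the following properties.
\begin{enumerate}
\item For every germ $T$ over $S$ there are a quasi-isomorphism $L^\bullet\otimes\cO_T\to C^\bullet(T)$ sending $[p]$ to $[\gamma]$, and an equivalence
$$
\Sol(L^\bullet\otimes\cO_T,p)\longrightarrow\Sol(C^\bullet(T),\gamma),
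$$
both compatible with pull-back. Over the point $0$, the image of the solution $v=0$ is isomorphic to $\beta^0$.
\item With its tautological solution, the space
$$
Z=\{(s,v)\in S\times L^1\mid D^1(s)v=p(s)\}
$$
is relatively versal.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the base change theorem \cite[Ch.~III]{BS}: for a vector bundle $\cF$ on $\cX$, the complex $Rf_*\cF$ is locally quasi-isomorphic to a bounded complex of free $\cO_S$-modules of finite rank, and it commutes with derived pull-back along any $T\to S$. The differential of $\cF^\bullet$ is $f^{-1}\cO_S$-linear, so both properties pass to $Rf_*\cF^\bullet$ by filtering $\cF^\bullet$ by degree. By Leray's theorem, $C^\bullet$ computes this direct image, also after base change.

Near $0$ we therefore have a chain map $j$ from a bounded complex of finite free modules to $C^\bullet$ which is a quasi-isomorphism over every $T$. By splitting off acyclic summands $\cO_S\cong\cO_S$, we arrange that the differential $D^\bullet$ of this complex vanishes at $0$. Base change to the point $0$ then identifies its terms with $L^k\otimes\cO_S$.

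Choose a cocycle $p$ and $\beta_0\in C^1$ with $j(p)=\gamma-\bd\beta_0$. As $\gamma$ is exact over $0$, we have $p(0)=0$. Let $v_0\in L^1$ be the class of $\beta^0-\beta_0(0)$. Replacing $(\beta_0,p)$ by $(\beta_0+j(v_0),p-D^1v_0)$, we may assume $v_0=0$. The functor in (1) is $v\mapsto\beta_0+j(v)$ on objects and $j$ on arrows. Each of the two groupoids is non-empty exactly when its $2$-cocycle is exact. In that case its isomorphism classes form a torsor under $H^1$, and its automorphism groups are $H^0$. So the functor is an equivalence.

For (2), by (1) we may suppose given a solution $v$ over $T$, a solution $v'$ over $T'$, and $w'\in L^0\otimes\cO_{T'}$ with $v|_{T'}=v'+D^0w'$. Lift $w'$ to $w\in L^0\otimes\cO_T$. Then $v-D^0w$ is a solution extending $v'$, and $w$ is an arrow from it to $v$ extending $w'$.
\end{proof}

For Courant extensions, the topological invariance of the Pontryagin class makes many of these equations redundant.

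\begin{lemma}\label{lem:N}
In Lemma~\ref{lem:model}, let $\gamma$ be the cocycle \eqref{eq:gamma}, so that $L^k=H^k(X,\Ocl)$. Let $\Pi\colon L^2\to N$ be a linear projection onto the subspace \eqref{eq:N}. After shrinking $S$, the space $Z$ is defined by the equations $\Pi(D^1v-p)=0$.
\end{lemma}

\begin{proof}
By the relative Poincar\'e lemma and properness, the stalk of $Rf_*\Omega^\bullet$ at $0$ is quasi-isomorphic to $H^\bullet(X,\CC)\otimes\cO_{S,0}$, with zero differential. The inclusion $\Omega^{\geq2}\subset\Omega^\bullet$ is therefore represented by a chain map
$$
\iota\colon L^\bullet\otimes\cO_{S,0}\to H^{\bullet+2}(X,\CC)\otimes\cO_{S,0},
$$
whose value at $0$ is the natural map. In particular $\iota D^1=0$.

We claim that $\iota p=0$. This element is the relative de Rham class of $\gamma$. In terms of the transition functions $g_{ij}$ of $\cP$, the components of $\gamma$ are $\tau(-g_{ij}^{-1}dg_{ij})$ and $c(g_{ij}^{-1}dg_{ij}\wedge dg_{jk}\,g_{jk}^{-1})$. Thus $\gamma$ is the pull-back, along the map from the nerve of the cover to the nerve $G^\bullet$ of $G$, of a holomorphic de Rham cocycle on $G^\bullet$, the Bott--Shulman cocycle of $c$ \cite{BSS}. By the Poincar\'e lemma on the manifolds $G^k$, the class of that cocycle comes from the constant sheaf $\CC$. By naturality, so does the class of $\gamma$. Hence $\iota p$ lies in $H^4(X,\CC)\otimes1$. It vanishes at $0$, which proves the claim.

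We now have $\iota(D^1v-p)=0$ identically on $S\times L^1$. The map $(\Pi,\iota)\colon L^2\to N\oplus H^4(X,\CC)$ is injective at $0$, so it has a holomorphic left inverse nearby. The components of $D^1v-p$ therefore lie in the ideal generated by those of $\Pi(D^1v-p)$.
\end{proof}

\subsection{The Kuranishi space}

By Theorem~\ref{th:pairs}, the pair $(X,P)$ has a semiuniversal deformation, which is versal at every point of its base $(K,0)$. Fix a complement $\cH\subset H^1(X,\Ocl)$ of the image of the map $\sigma$ in \eqref{eq:sigma}.

\begin{theorem}\label{th:main}
Let $(Q,P,\rho)$ be a string algebroid on a compact complex manifold $X$, with any structure group. After shrinking $K$, there are holomorphic maps $p\colon K\to N$ and $D\colon K\to\Hom(\cH,N)$ vanishing at $0$, and a deformation of $(X,P,Q)$ over the complex space
$$
\cM=\{(t,v)\in K\times\cH\mid D(t)v=p(t)\},
$$
such that:
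\begin{enumerate}
\item the underlying deformation of $(X,P)$ is pulled back from $K$;
\item the deformation is semiuniversal at the origin, so that $T_0\cM=H^1(X,\aut)$;
\item it is versal at every point near the origin.
\end{enumerate}
The same holds for deformations with $X$ fixed.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:class} and Lemma~\ref{lem:model} to the family over $K$, with $\beta^0$ representing $Q$. We obtain a deformation of $(X,P,Q)$ over a subspace $Z\subset K\times H^1(X,\Ocl)$. It is relatively versal over $K$, and hence versal at every point.

We compute the kernel $I$ of its Kodaira--Spencer map at the origin. If $(\dot t,\dot v)\in I$, then $\dot t=0$, since the family over $K$ is semiuniversal. The space $Z$ contains $0\times H^1(X,\Ocl)$, and there the family is obtained by adding a cocycle of class $v$ to the gluing data of $Q$. On this subspace the Kodaira--Spencer map is thus, up to sign, the natural map $H^1(X,\Ocl)\to H^1(X,\aut)$. It follows that $I=0\times\im\sigma$.

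Apply Lemma~\ref{lem:slice}, taking for $\phi(t,v)$ the projection of $v$ to $\im\sigma$ along $\cH$. The restriction of the family to $\cM=Z\cap(K\times\cH)$ satisfies (1)--(3). By Lemma~\ref{lem:N}, $\cM$ has equations of the stated form. The argument is unchanged when $X$ is fixed.
\end{proof}

The space $N$ is a quotient of $\mathbb H^3(X,\cO_X\to\Omega^1_X)$. The number of equations is therefore at most
\begin{equation}\label{eq:bound}
\dim N\leq h^{1,2}(X)+h^{0,3}(X).
\end{equation}

\begin{corollary}\label{cor:lift}
If $N=0$, then $\cM\cong K\times\Coker\sigma$, and every deformation of $(X,P)$ over a germ of complex space lifts to a deformation of $(X,P,Q)$. If the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, then $N=0$ and
$$
\cM\cong K\times F^2H^3(X,\CC),
$$
where $F^\bullet$ is the Hodge filtration.
\end{corollary}

\begin{proof}
If $N=0$ there are no equations, and $t\mapsto(t,0)$ is a section of $\cM\to K$. Under degeneration, $H^k(X,\Ocl)$ maps isomorphically onto $F^2H^{k+2}(X,\CC)$. This gives $N=0$. It also gives $\sigma=0$, because $\im\sigma$ maps to zero in $H^3(X,\CC)$.
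\end{proof}

\begin{corollary}
Families of string algebroids form an Artin stack over complex spaces: the diagonal is representable, and the stack is covered by complex spaces which are smooth over it.
\end{corollary}

\begin{proof}
Take two families over $S$. By the Douady--Pourcin theorem, recalled in Appendix~\ref{sec:pairs}, isomorphisms of the manifolds are represented by a complex space. Over it, isomorphisms of the principal bundles are sections of a fibre bundle, and are represented by a second space. Over the latter we have two Courant extensions of one bundle. Locally they are given by solutions $v,v'$ as in Lemma~\ref{lem:model}, and their isomorphisms are represented by the equations $D^0w=v'-v$, with $w\in L^0$. So the diagonal is representable. Finally, Theorem~\ref{th:main}(3) gives the infinitesimal lifting criterion for the smoothness of $\cM$ over the stack, near the origin.
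\end{proof}

\section{Singularities of the Kuranishi space}\label{sec:sing}

In this section we show that the equations \eqref{eq:M} can be arbitrarily singular when $K$ is smooth. We use the following standard remark. If a deformation of $(X,P)$ over a smooth germ $S$ has surjective Kodaira--Spencer map, then the classifying map $S\to K\subset T_0K$ is a submersion. Hence $K$ is smooth and the deformation is versal.

\subsection{Torus bundles}

Our manifolds are principal torus bundles of Calabi--Eckmann type (see \cite{Ho}). Let $M$ be a compact K\"ahler manifold with $h^{0,1}=h^{0,2}=0$, and identify $H^2(M,\CC)$ with the harmonic $(1,1)$-forms. Let $W\subset H^2(M,\CC)$ be a complex subspace with $\re W=H^2(M,\RR)$. Choose a full lattice $\Gamma\subset W$ such that $\re\Gamma$ consists of integral classes, and set
$$
\TT=W^*/\{z\mid\re z(\Gamma)\subset\ZZ\}.
$$
The map $\re|_\Gamma$ is the Chern class of a principal $\TT$-bundle $q\colon X\to M$. This bundle has a smooth connection whose components $\theta_w$, for $w\in W$, satisfy $d\theta_w=q^*w$. As the curvature has type $(1,1)$, there is a complex structure on $X$ for which the bundle is holomorphic and the $\theta_w$ have type $(1,0)$.

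We have $R^kq_*\cO_X=\cO_M\otimes H^k(\TT,\cO)$. The Leray spectral sequence gives
$$
H^1(X,\cO)\cong H^1(\TT,\cO)\cong\overline W,
$$
where $\bar w$ is represented by $\bar\theta_w$. Note that $d\bar\theta_w=q^*\bar w$.

\begin{lemma}\label{lem:inj}
Pull-back induces an injection
$$
H^{2,2}(M)/\big(W\cdot H^2(M,\CC)\big)\hookrightarrow H^2(X,\Ocl).
$$
\end{lemma}

\begin{proof}
The cohomology of $\Ocl$ is computed by smooth forms of types $(k,l)$ with $k\geq2$ \cite[Lem.~3.3]{GRT}. An exact $(2,2)$-form on $M$ equals $d\partial\chi$ for a $(1,1)$-form $\chi$, and $w\wedge h=d(\theta_w\wedge h)$ for a closed $(1,1)$-form $h$. So the map is well defined.

Suppose that a closed $(2,2)$-form $\eta$ maps to zero. Then $q^*\eta=\dbar H$ for a $(2,1)$-form $H$, which we make $\TT$-invariant by averaging. Let $w_a$ be a basis of $W$, and write $\theta_a=\theta_{w_a}$. Invariant forms are polynomials in $\theta_a,\bar\theta_a$ whose coefficients are forms on $M$. Since $\dbar\theta_a=w_a$ and $\dbar\bar\theta_a=0$, we may discard the terms containing some $\bar\theta_a$. Thus
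$$
H=h+\sum_a\theta_a\wedge h_a+\sum_{a<b}\theta_a\wedge\theta_b\wedge h_{ab}.
$$
The $(0,1)$-forms $h_{ab}$ are $\dbar$-closed, hence $\dbar$-exact. Changing $H$ by a $\dbar$-exact form, we may assume that they vanish. Then $\dbar h_a=0$ and $\eta=\dbar h+\sum w_a\wedge h_a$, as required.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $V=\CC^n$, $n\geq1$, and let $R\subset\Sym^2V$ be a subspace. There are a product $M$ of flag manifolds and a surjection $\lambda\colon H^2(M,\CC)\to V$, with kernel $W$ as above, which induces an isomorphism
$$
H^{2,2}(M)/\big(W\cdot H^2(M,\CC)\big)\cong\Sym^2V/R
$$
compatible with products. If $R$ is defined over $\QQ$, we can take $\TT\cong(\CC/\ZZ[i])^m$ with $m\geq2$.
\end{lemma}

\begin{proof}
Choose a non-empty finite set of generators of $R$. For a generator $r$, write $r/2$ as a sum of squares of vectors. List these vectors with both signs, and add $\pm e,\pm ie$ for each standard basis vector $e$. We get vectors $\ell_1,\dots,\ell_k$, with $k\geq4n$, which span $V$ over $\RR$ and satisfy $\sum\ell_a=0$ and $\sum\ell_a^2=r$.

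The cohomology of the manifold of complete flags in $\CC^k$ is the quotient of $\CC[x_1,\dots,x_k]$ by the power sums, where the $x_a$ are integral $(1,1)$-classes. Let $M$ be the product of these manifolds, one for each $r$, and set $\lambda(x_a)=\ell_a$. Then $H^{2,2}(M)$ is the quotient of $\Sym^2H^2(M,\CC)$ by the elements $\sum x_a^2$, one for each factor. They map to the generators of $R$, which gives the isomorphism.

Given a real class $x$, there is a real class $y$ with $\lambda(y)=i\lambda(x)$. Then $x+iy\in W$, so $\re W=H^2(M,\RR)$. If $R$ is rational, the $\ell_a$ can be taken in $\QQ(i)^n$, because $4xy=(x+y)^2+(ix-iy)^2$. Then $\Gamma=W\cap H^2(M,\ZZ[i])$ is a full lattice in $W$ and a free $\ZZ[i]$-module, of rank $m\geq(4n-1)-n\geq2$.
\end{proof}

The simplest flag manifold with $b_2=2$ already shows that Corollary~\ref{cor:lift} needs its hypothesis.

\begin{example}
Let $M$ be the manifold of flags in $\CC^3$, let $W=\CC w$, and let $\re\Gamma=H^2(M,\ZZ)$. Then $X=X_W$ is $SU(3)$, with a complex structure depending holomorphically on $W$. Its Dolbeault cohomology is that of $H^\bullet(M,\CC)\otimes\Lambda(\theta_w,\bar\theta_w)$, with $\dbar\theta_w=w$ (see \cite{Pi}). Therefore
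$$
h^{2,0}=h^{3,0}=h^{0,3}=0,\quad h^{1,2}=1,\quad H^{2,1}=\Ker\big(w\colon H^2(M)\to H^4(M)\big).
$$
The relation $\sum x_a^2$ factors as $w_0\bar w_0$. For $W=\CC w_0$, the space $H^1(X_W,\Ocl)$ is a line, spanned by a closed form $\theta_{w_0}\wedge\bar w_0-\partial\chi$. For all other nearby $W$ it is zero.

Apply Lemma~\ref{lem:model} to this one-parameter family, with $G$ trivial and $\gamma=p=0$. We have $L^0=0$, $\dim L^1=1$ and $D^1\neq0$, so the only holomorphic solution of $D^1v=0$ is $v=0$. Thus the non-split exact Courant algebroids on $X_{\CC w_0}$ do not extend to the family. By Corollary~\ref{cor:lift} and \eqref{eq:bound}, $\dim N=1$.
\end{example}

\subsection{Murphy's law}

\begin{theorem}\label{th:murphy}
Let $G$ be a non-trivial connected reductive group, with any non-degenerate invariant form $c$. Let $(Y,y)$ be the analytic germ of a scheme of finite type over $\CC$ at a closed point.
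\begin{enumerate}
\item There is a string algebroid $(Q,P,\rho)$ on a compact complex manifold $X$ with trivial canonical bundle such that, for deformations with $X$ fixed, $K$ is smooth and $\cM\cong Y\times\CC^d$ as germs, for some $d$.
\item If the scheme is defined over $\QQ$, there is a triple $(X,P,Q)$ such that, for deformations with $X$ varying, $K$ is smooth and $\cM\times\CC^e\cong Y\times\CC^d$ as germs, for some $d,e$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: quadratic equations.} Using monomials as new coordinates, we may assume that $Y$ is an affine scheme defined by polynomials of degree at most two. Homogenize them to quadratic forms on a vector space $V_1$, and let $R_1\subset\Sym^2V_1$ be their annihilator. Near $x_0=(1,y)$, the scheme $\widehat Y=\{x\in V_1\mid x^2\in R_1\}$ is isomorphic to $Y\times\CC$.

Let $\fh\subset\fg$ be a Cartan subalgebra. The form $c$ is non-degenerate on $\fh$, and we fix an orthonormal basis $\nu_1,\dots,\nu_k$. Let $V_2$ have basis $e_2,\dots,e_k$, and put
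$$
V=V_1\oplus V_2,\qquad R=R_1\oplus\Sym^2V_2,\qquad x_*=x_0\otimes\nu_1+\sum_{a\geq2}e_a\otimes\nu_a .
$$
For $x=x'+x''\in(V_1\oplus V_2)\otimes\fh$, the condition $c(x,x)\in R$ means that $c(x',x'')=0$ and $c(x',x')\in R_1$. Near $x_*$, the orthogonal complement of the image of $x''\colon V_2^*\to\fh$ is spanned by a unit vector $\nu(x'')$, holomorphic in $x''$. The first equation says that $x'=x_1\otimes\nu(x'')$ with $x_1\in V_1$, and the second that $x_1\in\widehat Y$. So the germ of the scheme $\{c(x,x)\in R\}$ at $x_*$ is the product of $Y$ and a smooth germ.

\emph{Step 2: the bundles.} Let $X\to M$ be given by Lemma~\ref{lem:flag} for $(V,R)$. For $u\in\overline W\otimes\fh=H^1(X,\cO)\otimes\fh$, choose a \v Cech representative $u_{ij}$ linear in $u$, and let $P_u$ be the $G$-bundle with transition functions $\exp u_{ij}$. Its cocycle \eqref{eq:gamma} is $c(du_{ij}\wedge du_{jk})$. This is the cup square of the class of $du_{ij}$, which is represented by the $(1,1)$-form $\pm q^*u$. Therefore
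$$
[\gamma(u)]=\pm[q^*c(u\wedge u)]\in H^2(X,\Ocl).
$$
By Lemmas~\ref{lem:inj} and \ref{lem:flag}, the zero scheme of $u\mapsto[\gamma(u)]$ is
$$
Y_0=\{u\mid c(\lambda u,\lambda u)\in R\}.
$$
The map $\lambda\colon\overline W\to V$ is onto, since $W+\overline W=H^2(M,\CC)$. Choose $u_0$ with $\lambda u_0=x_*$. By Step 1, $(Y_0,u_0)$ is the product of $Y$ and a smooth germ.

The components of $x_*$ are linearly independent, so $\alpha(u_0)\neq0$ for every root $\alpha$. As $Y_0$ is a cone, we may replace $u_0$ by a small non-zero multiple. Each line bundle $\exp\alpha(u_0)$ is then topologically trivial but not holomorphically trivial on the fibres of $q$. It has no cohomology on these tori, and hence none on $X$. Put $P=P_{u_0}$. The root decomposition of $\ad P$ gives
$$
H^1(X,\ad P)=\overline W\otimes\fh .
$$
Thus the $P_u$ form the semiuniversal deformation of $P$ with $X$ fixed, over the smooth germ $S_0=(\overline W\otimes\fh,u_0)$. As $[\gamma(u_0)]=0$, the bundle $P$ has a Courant extension $Q$.

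\emph{Step 3: proof of (1).} The family of manifolds over $S_0$ is constant. In Lemma~\ref{lem:model} we then have $D^\bullet=0$, and $p$ is the section $[\gamma(u)]$ of $H^2(X,\Ocl)\otimes\cO_{S_0}$. By the construction in Theorem~\ref{th:main}, $\cM\cong Y_0\times\cH$.

To make the canonical bundle trivial, replace $M$ by a smooth anticanonical divisor. Since $\dim M\geq6$, the Lefschetz theorem shows that the cohomology is unchanged in degrees at most four, so the argument still applies. The canonical bundle of $X$ is pulled back from the base, and is now trivial.

\emph{Step 4: rigidifying the torus.} For (2), we keep $M$ a product of flag manifolds and take $\TT=(\CC/\ZZ[i])^m$, $m\geq2$. We look for a curve $C\subset X$, a finite disjoint union of orbits of elliptic curves $E\subset\TT$, such that
\begin{equation}\label{eq:rigid}
H^1(X,\Theta_X)\to H^1(C,N_{C/X})\quad\text{is injective.}
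\end{equation}
We have $\Theta_X=q^*A$, where $A$ is an extension of $\Theta_M$ by $\cO_M\otimes W^*$. Neither $\cO_M$ nor $\Theta_M$ has higher cohomology \cite{Bo}, so the Leray spectral sequence gives $H^1(X,\Theta_X)=H^0(M,A)\otimes\overline W$. We regard an element of this space as an antilinear map $\mu\colon W^*\to H^0(M,A)$.

Let $E$ have tangent line $\CC z$. An $E$-orbit over $b\in M$ has trivial normal bundle, with fibre $A_b/\CC z$, and $\mu$ maps to zero in its first cohomology exactly when $\mu(z)(b)\in\CC z$. Suppose that this holds for all $E$ and $b$. Such $z$ are dense, so it holds for all $z\in W^*$. Fix $b$ and independent vectors $z_1,z_2$. Testing on $z_1$, $z_2$ and $z_1+z_2$ gives $\mu(z_j)(b)=\kappa z_j$ with a common $\kappa$. Testing on $z_1+iz_2$ gives $\kappa=0$. Hence $\mu=0$.

As $H^1(X,\Theta_X)$ is finite-dimensional, finitely many pairs $(E,b)$ suffice to force $\mu=0$. This condition is open in the points $b$, so we may take them distinct. The corresponding orbits form the required curve $C$.

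\emph{Step 5: proof of (2).} Let $\varepsilon\colon X'\to X$ be the blow-up along $C$, and let $P'=\varepsilon^*P$. The standard identity $R\varepsilon_*\Theta_{X'}=\Ker(\Theta_X\to N_{C/X})$ and \eqref{eq:rigid} show that
$$
H^0(C,N_{C/X})\to H^1(X',\Theta_{X'})
$$
is onto. This is the Kodaira--Spencer map of the family of blow-ups obtained by moving each orbit along a transversal slice. Let $S_1$ be the smooth base of that family. Since $R\varepsilon_*\cO_{X'}=\cO_X$, we also have $H^1(X',\ad P')=T_{u_0}S_0$. Pulling back the $P_u$ thus gives a deformation of $(X',P')$ over $S=S_1\times S_0$ with surjective Kodaira--Spencer map. It is versal, and the Kuranishi space of $(X',P')$ is smooth. The Pontryagin class of $P'$ vanishes by naturality, so $P'$ has a Courant extension $Q'$.

We apply Lemma~\ref{lem:model} over $S$. By \cite{St}, the double complex of forms on a blow-up with centre of codimension $r$ is, up to maps inducing isomorphisms on Dolbeault cohomology, the sum of the pulled-back double complex of $X$ and copies of that of the centre shifted by $(j,j)$, for $0<j<r$. Consequently $\varepsilon^*$ is injective on $H^2(\Ocl)$, and
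$$
H^1(X',\Ocl)\cong H^1(X,\Ocl)\oplus H^0(C,\Omega^1_C).
$$
This dimension is the same for all fibres over the reduced space $S$. As $D^\bullet$ vanishes at the base point, it follows that $D^0=D^1=0$. The second cohomology of $L^\bullet\otimes\cO_S$ is then a submodule of $L^2\otimes\cO_S$, and pull-back defines a map
$$
H^2(X,\Ocl)\otimes\cO_S\to L^2\otimes\cO_S
$$
sending $[\gamma(u)]$ to $p$. It is injective at the base point, so it has a left inverse, and $p$ and $[\gamma(u)]$ have the same zero scheme. Hence
$$
Z=S_1\times Y_0\times L^1 .
$$
The deformation of $(X',P',Q')$ over $Z$ is versal. By Lemma~\ref{lem:slice}, $Z$ is the product of the Kuranishi space and a smooth germ.
\end{proof}

\begin{remark}
Let $G=(\CC^*)^k$ and let $X$ be any fixed compact manifold. Then $K$ is a germ of $H^1(X,\cO)\otimes\fg$, we have $D=0$, and the cocycle \eqref{eq:gamma} is a polynomial of degree at most two on $K$. So $\cM$ is algebraic, and for these groups Theorem~\ref{th:murphy}(1) lists exactly the singularities that occur.
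\end{remark}

\appendix

\section{The Kuranishi family of a pair}\label{sec:pairs}

We need Kuranishi's theorem for pairs with arbitrary $G$, over non-reduced bases, and with openness of versality. We deduce it from two classical results.
\begin{itemize}
\item Every compact complex manifold has a deformation which is versal at every point of its base. See \cite{Ku,Do2,Gr} for existence and \cite{Bi,Fl} for openness.
\item (Douady--Pourcin \cite{Do1,Po}.) For a complex space $\cY$ over $S$, the functor of closed subspaces of $\cY_T$ which are proper and flat over $T$ is represented by a complex space. If $\cX\to S$ is proper and flat, so are the functors of morphisms and isomorphisms $\cX_T\to\cY_T$, and of sections of a given morphism $\cY\to\cX$.
\end{itemize}
From Section~\ref{sec:def} we use only Lemmas~\ref{lem:slice} and \ref{lem:model} and the notion of relative versality.

\begin{theorem}\label{th:pairs}
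Let $P$ be a holomorphic principal bundle on a compact complex manifold $X$, with any complex Lie group $G$. Then $(X,P)$ has a semiuniversal deformation which is versal at every nearby point. The same holds with $X$ fixed.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:slice}, it is enough to find a deformation which is versal at every point.

\emph{Step 1: $G=\GL_n$.} Let $E$ be the vector bundle, and let $Y$ be its projective completion, with projection $\varpi\colon Y\to X$, zero section $s$ and divisor at infinity $J$. Take everywhere versal families $\cX$ of $X$ and $\cY$ of $Y$, pulled back to the product of their bases. If $X$ is fixed, its base is a point. By Douady--Pourcin, a complex space represents the triples formed by a morphism $\varpi\colon\cY\to\cX$, a section $s$ of $\varpi$, and a flat family of subspaces $J\subset\cY$. The resulting family of diagrams is versal at every point.

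Near the given point, $\varpi$ is smooth, its fibres are $\mathbb P^n$ by rigidity, and $J$ is a family of hyperplanes disjoint from $s$. Over any base, such diagrams are equivalent to vector bundles of rank $n$, through
$$
E^*=\Ker\big(\varpi_*\cO(J)\to s^*\cO(J)\big).
$$

\emph{Step 2: $G$ has a representation $\psi\colon G\to\GL_n$ with discrete kernel.} Let $\cE\to\cX$ be the family of $\GL_n$-bundles given by Step 1 for the bundle induced by $P$. We need a relatively versal space of $G$-bundles with an equivariant map to $\cE$.

Let $\Sigma\subset\GL_n$ be a small submanifold through $1$ whose tangent space is complementary to $d\psi(\fg)$. Choose local sections of $P$, and extend their images to sections $e_i$ of $\cE$ over open sets $U_i\subset\cX$. The maps
$$
U_i\times\Sigma\times G\to\cE,\qquad(x,\zeta,g)\mapsto e_i(x)\,\zeta\,\psi(g),
$$
are equivariant local isomorphisms, and the part of the domain with $x\in X$ and $\zeta=1$ is $P|_{U_i\cap X}$. On overlaps, the identity of $P$ extends to unique germs of equivariant isomorphisms over $\cE$. By uniqueness, they satisfy the cocycle condition. Shrinking and gluing along the compact set $X$, we obtain a complex space $\cY'\to\cX$ with a section over $X$, a $G$-bundle $\cP'$ on $\cY'$, and an equivariant local isomorphism $\cP'\to\cE$.

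Let $Z$ represent the sections of $\cY'\to\cX$. Given a $G$-bundle $\cP_T$ with an equivariant map to $\cE$, a morphism $T\to Z$ together with an identification of $\cP_T$ with the induced bundle is the same as an equivariant lift $\cP_T\to\cP'$ of that map. As $\cP'\to\cE$ is a local isomorphism, a lift over a closed subgerm $T'$ extends uniquely to $T$. So $Z$ is relatively versal.

\emph{Step 3: arbitrary $G$.} Let $G_1$ be the identity component of $\Ker\Ad$. It is a closed abelian normal subgroup, with Lie algebra $\fg_1$, and Step 2 applies to $G/G_1$. Take the resulting deformation of $(X,P/G_1)$, and let $\cF$ be the associated vector bundle with fibre $\fg_1$. On a suitable cover, and after shrinking the base, its transition functions lift to $G$-valued maps $g_{ij}$ which extend those of $P$, with
$$
g_{ij}g_{jk}=\exp(-\gamma_{ijk})\,g_{ik}.
$$
Here $\gamma$ is a $2$-cocycle of $\cF$ which vanishes on $X$. A solution of $\delta\beta=\gamma$ defines a lift to a $G$-bundle, with transition functions $\exp(\beta_{ij})g_{ij}$, and an arrow $b$ defines an isomorphism $\exp b$ of lifts. Let $Z$ be given by Lemma~\ref{lem:model} with $\beta^0=0$. We check that it is relatively versal for lifts.

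Consider a lift over $T$ whose restriction to $T'$ is identified with the one given by a solution $\beta'$. On a finer Stein cover of the central fibre, extend $\beta'$ to a cochain $\tilde\beta$ over $T$. Extend also the local trivializations, compatibly with those of the $G/G_1$-bundle. The transition functions of the lift then differ from $\exp(\tilde\beta_{ij})g_{ij}$ by $G_1$-valued maps equal to $1$ over $T'$. Adding their logarithms to $\tilde\beta$, we get a cochain $\beta$ which extends $\beta'$ and describes the lift. Now $\exp(\delta\beta-\gamma)=1$, and $\delta\beta-\gamma$ vanishes over $T'$. As $\exp$ has discrete kernel on $\fg_1$, it follows that $\delta\beta=\gamma$. Refinement of Stein covers is a quasi-isomorphism, so Lemma~\ref{lem:model}(2) applies on the finer cover and gives the required extension.
\end{proof}

\end{document}
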